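# Tail Effects in Conservative Binary Dynamics at Fifth Post-Minkowskian Order beyond the Self-Force Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mass dependence of the nonlocal-in-time tail contribution to the deflection angle of nonspinning binaries at fifth Post-Minkowskian (5PM) order, known so far through tenth self-force (10SF) order. We show that all SF coefficients beyond the second are moments of one function, fixed by the angular distribution of the radiated energy. The SF series generically diverges once the energy exceeds $\sqrt2$ times the total mass. We replace it by a series of elementary functions of the mass ratio that converges for all masses and energies. We also prove that the highest harmonic of the angular distribution cancels at every order in the velocity. As a result, $N$SF data fix the exact mass dependence through Post-Newtonian (PN) order $2N+1$, instead of $N+3$. With existing data, this extends the SF-exact nonlocal angle, and its subtraction from the local-in-time Hamiltonian, from 13PN to 21PN order. It also determines every higher SF coefficient through eight orders in the velocity, of which we display the first three.

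---

**Introduction.** Post-Minkowskian calculations now describe the scattering of two compact bodies through ${\cal O}(G^5)$ [1–4]. The boundary-to-bound map [5] carries the local-in-time part of this information to elliptic motion. Tail interactions [6] are nonlocal in time and need separate treatment (see [7] for recent progress). To build a Hamiltonian for generic orbits, one therefore computes their contribution to the deflection angle and subtracts it.

Dlapa, Kälin, Liu and Porto carried out this subtraction at 4PM order for arbitrary masses [8], and at 5PM order to first order in the mass ratio [9]. They later extended the 5PM nonlocal angle to 10SF order [10], in agreement with the 6PN values of Bini, Damour and Geralico [11]. Unlike the total angle, the nonlocal part is not a polynomial in the mass ratio, and each further order requires a larger integral reduction. A 10SF truncation is exact in the masses only through 13PN order.

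In this letter we show that the higher SF coefficients are strongly constrained by the lower ones. We derive a dispersion relation in the mass ratio, fix the endpoint behavior of its density from the known logarithmic term, and bound the degree of the density at each PN order. The outcome is Eq. (17). It keeps the full velocity dependence of the ten known coefficients, includes all higher SF orders, and has an error that starts at 22PN order. No new loop integrals are needed.

We use the polynomial mass structure of PM observables [12], which has also served to reconstruct waveforms from their probe limit [13]. The angular distribution at ${\cal O}(G^4)$ was studied in [14]. Re-expanding a moment series in orthogonal polynomials is a classical technique [15].

**Nonlocal-in-time tail effects.** We adopt the definition of [8–10] for the nonlocal radial action,

$$
{\cal S}_r^{\rm (nloc)}=-\frac{GE}{\pi}\int d{\cal N}\,\omega\,\log\left(2e^{\gamma_E}GM\omega\right). \tag{1}
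$$

Here $d{\cal N}$ is the source ("1rad") graviton spectrum, so that $\int d{\cal N}\,\omega$ is the source radiated energy. The center-of-mass frequency is $\omega=k\cdot(m_1u_1+m_2u_2)/E$, with $u_a$ the incoming velocities. We use $M=m_1+m_2$, $\nu=m_1m_2/M^2$, $\gamma=u_1\cdot u_2$, $v=\sqrt{\gamma^2-1}$ and $\Gamma=E/M$. The angle follows from $\chi/2\pi=-\partial_J{\cal S}_r$, with $J=GM^2\nu v\hat b/\Gamma$ and $\hat b=b/GM$. We write

$$
\frac{\chi_{\rm (nloc)}}{2}\bigg|_{G^5}=\frac{\nu\Gamma}{\hat b^5}\left(Y+L\log\hat b\right). \tag{2}
$$

In the notation of [9], $\chi^{(5)\log}_{b({\rm nloc})}=\nu\Gamma L$ and $\chi^{(5)}_{b({\rm nloc})}=\nu\Gamma(Y+L\log\Gamma)$. At fixed $\gamma$ we trade $\nu$ for $\lambda\equiv\Gamma^2-1=2\nu(\gamma-1)$, and expand

$$
L=L_0+L_1\lambda\,,\qquad Y=\sum_{n\ge0}Y_n(\gamma)\,\lambda^n\,. \tag{3}
$$

The coefficient $Y_n$ is of $(n+1)$SF order, and a term $v^{2p-10}$ in $Y$ is of $p$PN order. The functions $L_0,L_1,Y_0$ are given in [9], and $Y_1,\dots,Y_9$ follow by Taylor expanding Eq. (8) of [10]. All of them are known exactly in $\gamma$.

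Our derivation rests on two standard properties of the source spectrum.

(i) *Mass polynomiality* [12]. At fixed $u_a$ and $b$, the ${\cal O}(G^3)$ spectrum is proportional to $m_1^2m_2^2$. The ${\cal O}(G^4)$ spectrum is a sum of terms proportional to $m_1^3m_2^2$ and $m_1^2m_2^3$, related by exchanging the bodies. The radiated energy is an integrable function of the direction of emission.

(ii) *Multipole expansion* [16]. In the center-of-mass frame, mass and current multipoles of order $\ell$ enter the amplitude at relative orders $v^{\ell-2}$ and $v^{\ell-1}$. Their source corrections come in even powers of $v$, and the PN expansion may be integrated term by term.

**Angular distribution.** Consider the frame in which bodies 1 and 2 have velocities $+V$ and $-V$, with $V^2=(\gamma-1)/(\gamma+1)$. Let $z$ be the cosine of the polar angle of emission in this frame. Then $k\cdot u_{1,2}=\bar\omega\,(1\mp Vz)$, where $\bar\omega=k\cdot(u_1+u_2)/2$. Introducing $\Delta=(m_2-m_1)/M$ and $y=\Delta V$, we have

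$$
\omega=\frac{\bar\omega\,(1+yz)}{\Gamma}\,,\qquad 1-y^2=(1-V^2)(1+\lambda)\,. \tag{4}
$$

We define the angular distribution by integrating over frequency and azimuth,

$$
a(z)\,dz\equiv\frac{4\hat b^4}{M\nu^2v}\int_{\bar\omega,\phi}\bar\omega\;d{\cal N}\big|_{G^4}\,. \tag{5}
$$

Exchanging the bodies reverses both $z$ and $\Delta$. Property (i) therefore gives $a=a_++\Delta\,a_-$, with $a_+$ even in $z$, $a_-$ odd, and both independent of the masses.

The logarithm in (1) splits as

$$
\log\frac{1+yz}{\sqrt{1-y^2}}+\log\left(2e^{\gamma_E}b\,\bar\omega\sqrt{1-V^2}\right)-\log\hat b\,.
$$

The last two terms are symmetric under the exchange and contain no mass ratio. Their integrals are thus linear in $\Delta^2$, and hence in $\lambda$. Apart from the explicit $\log\hat b$, the action scales as $\hat b^{-4}$. Differentiating with respect to $J$, we find

$$
L=e_0+y^2e_1\,,\qquad Y\simeq-\int_{-1}^1dz\;a(z)\,(1+yz)\log\frac{1+yz}{\sqrt{1-y^2}}\,, \tag{6}
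$$

where $e_0=\int dz\,a_+$ and $e_1=V^{-1}\!\int dz\,z\,a_-$. The symbol $\simeq$ denotes equality up to a polynomial of first degree in $\lambda$. From (4), $L_0=e_0+V^2e_1$ and $L_1=-(1-V^2)e_1$.

**Dispersion relation.** We start from the identity

$$
(1+yz)\log\frac{1+yz}{\sqrt{1-y^2}}=yz+\frac{y^2}{2}\int_{-1}^1du\,\frac{|z-u|}{1+yu}\,. \tag{7}
$$

It holds because both sides have second derivative $y^2/(1+yz)$ and equal $\pm(1\pm y)\,{\rm artanh}\,y$ at $z=\pm1$. Define

$$
F_\pm(u)=\frac12\int_{-1}^1dz\,|z-u|\,a_\pm(z)\,,\qquad F(u)=F_+(u)-\frac{F_-(u)}{Vu}\,. \tag{8}
$$

The $F_\pm$ are continuously differentiable and $F_-$ is odd, so $F$ is even and continuous. Inserting (7) into (6) and symmetrizing in $u$ gives

$$
Y\simeq-y^2\!\int_{-1}^1\!du\,\frac{F_+-y^2uF_-/V}{1-y^2u^2}\simeq-y^2\!\int_{-1}^1\!du\,\frac{F(u)}{1-y^2u^2}\,.
$$

We now change variables to $w=u\sqrt{(1-V^2)/(1-V^2u^2)}$, for which

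$$
1-y^2u^2=(1-V^2u^2)(1+\lambda w^2)\,,\qquad \frac{dw}{w}=\frac{du}{u(1-V^2u^2)}\,.
$$

We write $y^2/(1-y^2u^2)=u^{-2}[(1-y^2u^2)^{-1}-1]$ and use $(1+\lambda w^2)^{-1}\simeq\lambda^2w^4/(1+\lambda w^2)$. This yields

$$
Y=Y_0+Y_1\lambda-\lambda^2\int_{-1}^1dw\,\frac{w^2\,\sigma(w)}{1+\lambda w^2}\,, \tag{9}
$$

with the mass-independent density

$$
\sigma(w)=\frac wu\,F(u)\,,\qquad \frac wu=\sqrt{1-V^2(1-w^2)}\,. \tag{10}
$$

Equation (9) is exact in both the velocity and the mass ratio. It shows that $Y$ is analytic in $\lambda$ away from the cut $\lambda\le-1$, and that

$$
Y_n=(-1)^{n-1}\int_{-1}^1dw\,w^{2n-2}\sigma(w)\,,\qquad n\ge2\,. \tag{11}
$$

The endpoint values of $\sigma$ are already known. From (8) we have $F_+(1)=F_+'(1)=e_0/2$, $F_-(1)=-Ve_1/2$ and $F_-'(1)=0$. Hence $F(1)=(e_0+e_1)/2$ and $F'(1)=(e_0-e_1)/2$. Since $\sigma'(1)=(1-V^2)F'(1)+V^2F(1)$, we obtain

$$
\sigma(1)=\tfrac12(L_0-L_1)\,,\qquad\sigma'(1)=\tfrac12(L_0+L_1)\,. \tag{12}
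$$

It follows that $(-1)^{n-1}\,n\,Y_n\to(L_0-L_1)/2$ at large $n$. For $Y+L\log\Gamma$ the limit is twice as large. The function $L_0-L_1$ is analytic for $\gamma>1$ and nonzero at small velocity, so it has at most isolated zeros. Away from these, the SF series has unit radius of convergence in $\lambda$. It diverges for $E>\sqrt2M$, which for equal masses means $\gamma>3$.

**Scattering angle.** We remove the endpoint data from the density by writing

$$
\sigma=\frac{L_0-3L_1}{4}+\frac{L_0+L_1}{4}\,w^2+(1-w^2)^2\,\tau(w)\,. \tag{13}
$$

By (12), $(1-w^2)\tau$ is bounded. Thus $\tau$ has finite norm in the scalar product $\langle f,g\rangle=\int_{-1}^1dw\,w^2(1-w^2)^2fg$. Its moments follow from (11):

$$
\mu_n\equiv\langle w^{2n},\tau\rangle=(-1)^{n+1}Y_{n+2}-\frac{L_0-3L_1}{4n+6}-\frac{L_0+L_1}{4n+10}\,. \tag{14}
$$

A complete orthogonal basis of even functions is $\Pi_j=P''_{2j+3}(w)/w=\sum_{n=0}^j\pi_{jn}w^{2n}$, with $P_\ell$ the Legendre polynomials. The coefficients and norms are

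$$
\pi_{jn}=\frac{(-1)^{j-n}\,(2j+2n+6)!}{2^{2j+3}(j-n)!\,(j+n+3)!\,(2n+1)!}\,,\qquad \langle\Pi_j,\Pi_j\rangle=\frac{2\,(2j+5)!}{(4j+7)(2j+1)!}\,.
$$

Therefore $\tau=\sum_jB_j\Pi_j$, where

$$
B_j(\gamma)=\frac{(4j+7)(2j+1)!}{2\,(2j+5)!}\sum_{n=0}^{j}\pi_{jn}\,\mu_n \tag{15}
$$

involves data through $(j+3)$SF order only.

The integrals $g_n=\int_{-1}^1dw\,w^{2n}/(1+\lambda w^2)$ and $Q_j=\langle\Pi_j,(1+\lambda w^2)^{-1}\rangle$ are elementary:

$$
\begin{gathered}
g_0=\frac{2\arctan\sqrt\lambda}{\sqrt\lambda}\,,\qquad g_{n+1}=\frac1\lambda\left(\frac{2}{2n+1}-g_n\right),\\
Q_j=\sum_{n=0}^j\pi_{jn}\left(g_{n+1}-2g_{n+2}+g_{n+3}\right).
\end{gathered} \tag{16}
$$

Keeping in (9) the part of $\tau$ fixed by $N$SF data, $\tau^{[N]}=\sum_{j\le N-3}B_j\Pi_j$ with $N\geq 3$, we arrive at

$$
\boxed{\;Y^{[N]}=Y_0+Y_1\lambda-\lambda^2\left[\frac{L_0-3L_1}{4}\,g_1+\frac{L_0+L_1}{4}\,g_2+\sum_{j=0}^{N-3}B_j(\gamma)\,Q_j(\lambda)\right]\;} \tag{17}
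$$

For $N=10$, every coefficient in (17) is a finite rational combination of functions given in [9,10].

**Convergence and accuracy.** The error is

$$
Y-Y^{[N]}=-\lambda^2\left\langle\tau-\tau^{[N]},\,\frac{1}{1+\lambda w^2}\right\rangle. \tag{18}
$$

By orthogonality, we may subtract from the kernel any even polynomial of degree at most $2N-6$. We use this freedom in two ways.

First, the kernel has the Chebyshev series $\Gamma^{-1}[1+2\sum_{n\ge1}(-\zeta)^nT_{2n}(w)]$, with $\zeta=(\Gamma-1)/(\Gamma+1)$. The terms with $n\ge N-2$ are together bounded by $(1+\Gamma^{-1})\zeta^{N-2}\le2\zeta^{N-2}$. Since $\langle1,1\rangle=16/105<1/4$, the Cauchy–Schwarz inequality gives

$$
\big|Y-Y^{[N]}\big|\le\lambda^2\left(\frac{\Gamma-1}{\Gamma+1}\right)^{N-2}\big\|\tau-\tau^{[N]}\big\|\,. \tag{19}
$$

The norm is independent of the masses and decreases to zero with $N$. Hence (17) converges at least geometrically, for every mass ratio and every energy. At $\lambda=1$, the boundary of convergence of the SF series, the prefactor in (19) is below $10^{-6}$ for $N=10$.

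Second, subtracting the Taylor polynomial of the kernel gives

$$
Y-Y^{[N]}=-(-\lambda)^N\left\langle\tau-\tau^{[N]},\,\frac{w^{2N-4}}{1+\lambda w^2}\right\rangle. \tag{20}
$$

Thus (17) reproduces the $N$SF result at all velocities.

The remaining factor in (20) is also small in the PN regime. We prove in the supplemental material that

$$
v^2a(z)=\sum_{k\ge0}V^ka^{(k)}(z)\,,\qquad\deg a^{(k)}\le k+2\,, \tag{21}
$$

where $a^{(k)}$ is a polynomial of parity $(-1)^k$. Multipole counting alone would allow degree $k+4$, but at ${\cal O}(G^4)$ the top coefficient vanishes for every $k$.

At relative order $V^{2k}$, the functions $a_+$ and $a_-/V$ then have degree at most $2k+2$ and $2k+3$. Because $F_\pm''=a_\pm$, the function $F$ has degree at most $2k+4$. The same holds for $\sigma$, since each factor of $V^2$ in (10) raises the degree by at most two. By (12) and (13), the coefficient of $v^{2k-2}$ in $\tau$ is therefore an even polynomial of degree at most $2k$.

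It follows that $B_j={\cal O}(v^{2j-2})$ and $\tau-\tau^{[N]}={\cal O}(v^{2N-6})$. With $\lambda={\cal O}(\nu v^2)$, Eq. (20) becomes

$$
\boxed{\;Y-Y^{[N]}={\cal O}\big(\nu^Nv^{4N-6}\big)\;} \tag{22}
$$

Equation (17) is thus exact in the mass ratio through $(2N+1)$PN order. By comparison, the $N$SF polynomial has an error of order $\nu^Nv^{2N-2}$, and is exact only through $(N+3)$PN order.

For $N=10$, the SF-exact nonlocal angle is now determined through 21PN order. Moreover, each $Y_n$ with $n\ge10$ is fixed at the eight orders $v^{-2},v^0,\dots,v^{12}$.

**All self-force orders.** Writing $\tau=\sum_i\tau_iw^{2i}$ at each PN order, Eqs. (11) and (13) give, for all $n\ge2$,

$$
(-1)^{n-1}Y_n=\frac{L_0-3L_1}{4n-2}+\frac{L_0+L_1}{4n+2}+\sum_i\frac{16\,\tau_i}{(2n+2i-1)(2n+2i+1)(2n+2i+3)}\,. \tag{23}
$$

Up to terms of order $v^6$, the ingredients are

$$
\begin{aligned}
v^2L_0&=\frac{6272}{45}+\frac{74432}{525}v^2+\frac{881392}{11025}v^4\,,\\
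v^2L_1&=-\frac{1408}{45}+\frac{576}{25}v^2+\frac{77968}{4725}v^4\,,\\
v^2\tau&=-\frac{128}{45}-\frac{8\,(447+178w^2)}{525}v^2+\frac{26479473-52530047w^2-2520670w^4}{9459450}v^4\,.
\end{aligned} \tag{24}
$$

We derive the leading terms directly from Newtonian multipoles in the supplemental material. The others are extracted from the 10PN expansion printed in [10]. At leading order,

$$
Y_n=(-1)^{n-1}\frac{128}{45v^2}\left(\frac{39}{2n-1}+\frac{23}{2n+1}-\frac{2}{2n+3}\right)+{\cal O}(v^0)\,. \tag{25}
$$

For instance, the 11SF coefficient begins with $Y_{10}=-719104/(82593\,v^2)$. This is the 14PN term missed by the 10SF polynomial.

The values in [10] provide seven tests with no free parameters. Equation (25) reproduces the leading terms of $Y_2,\dots,Y_6$. At the next order, $Y_2$ and $Y_3$ fix $\tau$, and (23) then reproduces $Y_4$ and $Y_5$. The agreement for $Y_4$ specifically tests the cancellation in (21).

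**Local-in-time dynamics.** As in [8,9], the local angle is the total conservative angle minus (2). It determines the isotropic-gauge momentum and Hamiltonian,

$$
\boldsymbol p^2=p_\infty^2\Big(1+\sum_nf_n\hat r^{-n}\Big)\,,\qquad \frac{H}{M\nu}=\hat E_0+\sum_n\hat c_n\hat r^{-n}\,,
$$

where $\hat r=r/GM$, $p_\infty=M\nu v/\Gamma$, and logarithms are left implicit.

The function $Y$ enters linearly. A shift $\delta f_5$ changes $\chi/2$ by $\frac43\delta f_5/\hat b^5$, so the subtraction contributes $\delta f_5=-\frac34\nu\Gamma Y$. At fixed $\boldsymbol p$ and $r$ we have $\delta H=-p_\infty^2\,\delta f_5/(2E\xi\,\hat r^5)$, because $dp_\infty^2/dE=2E\xi$ with $\xi=E_1E_2/E^2$. Therefore

$$
\hat c_{5({\rm loc})}=\hat c_{5({\rm loc})}\Big|_{Y=0}+\frac{3\nu^2v^2}{8\,\Gamma^2\xi}\;Y^{[10]}+{\cal O}\big(\nu^{11}v^{36}\big)\,, \tag{26}
$$

evaluated at $\gamma=(E_1E_2+\boldsymbol p^2)/m_1m_2$, with $E_a=\sqrt{\boldsymbol p^2+m_a^2}$. The error is of 22PN order.

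The first term in (26) needs no SF truncation. It is built from the lower PM orders [8], the function $L$ [9], and the total 5PM angle, which terminates at 2SF order. The conservative part of the latter depends on a prescription for memory effects [3,4,18]. We do not address that choice, and our results for $Y$ are independent of it.

**Conclusions.** Beyond 2SF order, the mass dependence of the 5PM nonlocal tail is governed by a single density on an interval. Its endpoint behavior is fixed by the radiated energy, and its degree grows linearly with the PN order. These facts turn the SF series into the convergent expansion (17), in which each additional SF coefficient supplies two PN orders of exact mass dependence. Applied to the data of [9,10], this raises the SF-exact accuracy from 13PN to 21PN order.

We have not obtained a closed form that is exact in both the velocity and the mass ratio. By (8)–(10), the only missing ingredient is the distribution $a(z)$ at finite velocity. Tails of tails, and the nonlocal terms for elliptic motion, lie outside the present analysis.

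---

---

## Supplemental Material

We first prove (21). We then compute the leading-order density and give the comparison with [10].

**Multipole counting.** In the center-of-mass frame, with $\boldsymbol k=\omega\boldsymbol n$,

$$
d{\cal N}=\frac{G}{2\pi^2}\frac{d^3k}{\omega}\,|S^{\rm TT}|^2\,,\qquad |S^{\rm TT}|^2=|S_{ij}|^2-2|S_{ij}n_j|^2+\tfrac12|S_{ij}n_in_j|^2\,. \tag{27}
$$

The traceless tensor $S_{ij}=-\frac12\omega^2I_{ij}+\cdots$ is the sum over source multipoles. By (ii), its term of relative order $v^k$ is a polynomial in $\boldsymbol n$ of degree at most $k$ and parity $(-1)^k$. After averaging over the azimuth, the spectrum at that order has degree at most $k+4$ in $z_{\rm com}=\cos\theta$, with the same parity.

The boost to the frame used in (5) sets $z_{\rm com}=(z+y)/(1+yz)$ and multiplies the energy distribution by $\Gamma(1-y^2)/(1+yz)^3$. Each power of $y$ flips the parity and raises the degree by at most one. Hence $a^{(k)}$ has parity $(-1)^k$ and degree at most $k+4$. It remains to show that the coefficient of $z^{k+4}$ vanishes.

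Only the last term in (27) reaches this degree. Current multipoles drop out of $S_{ij}n_in_j$. PN corrections add powers of $v$ without powers of $\boldsymbol n$, and trace terms contain $\boldsymbol n^2=1$. What is left is the sum of Newtonian mass moments,

$$
S_{ij}n_in_j\to\rho\equiv\sum_am_a\int dt\,e^{i\omega t-i\boldsymbol k\cdot\boldsymbol x_a(t)}\,. \tag{28}
$$

The monopole and dipole in $\rho$ vanish for $\omega\ne0$. Only even powers of $\sin\theta$ survive the azimuthal average, so the top coefficient is isolated by the replacement $\sin\theta\to i\cos\theta$, that is, $k_x\to ik_z\cos\phi$. On these terms the boost acts as $\omega\to\bar\omega(1+yz)$ and $k_z\to\bar\omega z$, and the measure $d^3k/\omega$ is invariant.

**Newtonian moments.** Let $r_0=GM/v^2$ and $b=r_0\sqrt{e^2-1}$. The relative orbit $\boldsymbol r=\boldsymbol x_1-\boldsymbol x_2$ is

$$
\boldsymbol r=\big(r_0(e-\cosh\psi),\,0,\,b\sinh\psi\big)\,,\qquad t=\frac{r_0}{v}(e\sinh\psi-\psi)\,.
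$$

Its $z$ axis differs from the incoming direction by a rotation of ${\cal O}(G)$ in the orbital plane. By time reversal, the ${\cal O}(G^3)$ spectrum is even in $n_x$. Its change under the rotation is therefore odd in $n_x$ and vanishes upon azimuthal averaging. We may ignore the rotation at ${\cal O}(G^4)$.

Since the angular momentum is constant, all Newtonian moments, of either type, are generated by ${\cal I}(\boldsymbol q)=\int dt\,e^{i\omega t-i\boldsymbol q\cdot\boldsymbol r}$. Set $\eta=GM\omega/v^3$, $A=e\eta-q_zb$ and $c=q_xr_0$. Shifting $\psi$ by $i\pi/2-{\rm artanh}(c/A)$ gives

$$
{\cal J}\equiv\int d\psi\,e^{i(A\sinh\psi+c\cosh\psi-\eta\psi)}=2\,e^{\pi\eta/2}\,e^{i\eta\,{\rm artanh}(c/A)}K_{i\eta}\big(\sqrt{A^2-c^2}\big)\,.
$$

Both $\eta$ and $c$ are ${\cal O}(G)$, and $K_{i\eta}$ is even in $\eta$. Thus ${\cal J}=2e^{\pi\eta/2}K_0(A)+{\cal O}(G^2)$.

Inserting $A\cosh\psi+c\sinh\psi-\eta$ under the integral produces a total derivative. We use this to eliminate $\cosh\psi$ from $dt/d\psi$, and find

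$$
\begin{aligned}
{\cal I}&=\frac{r_0}{vA}\,e^{-iq_xr_0e}\,\big(q_zb+iec\,\partial_A\big){\cal J}\\
&=\frac{2r_0b}{vA}\,e^{\pi\eta/2}\,e^{-iq_xb}\big[q_zK_0(A)-iq_xK_1(A)\big]+{\cal O}(G^3)\,,
\end{aligned} \tag{29}
$$

where $A=b(\omega-q_zv)/v$ to this accuracy. The contribution of Newtonian moments to the averaged spectrum therefore obeys

$$
d{\cal N}\big|_{G^4}=\frac{\pi GM\omega}{v^3}\;d{\cal N}\big|_{G^3}\,. \tag{30}
$$

This is the slow-motion limit of the known term in the one-loop waveform that is proportional to the tree amplitude [17].

**Cancellation of the highest harmonic.** We have $\rho=m_1{\cal I}(m_2\boldsymbol k/M)+m_2{\cal I}(-m_1\boldsymbol k/M)$. For the top-degree terms, the two arguments become $A_{1,2}=s(1\mp Vz)$, with $s=\bar\omega b/v$. Moreover, $k_zb=A_2-A_1$, and the ratios $k_z/A_a$ do not depend on $s$.

The weight $\bar\omega$ in (5), the measure in (27) and the factor in (30) combine into $s^3ds$. We form $|\rho|^2$ for real $\boldsymbol k$ and then substitute $k_x\to ik_z\cos\phi$. Each of the four resulting terms is a multiple of

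$$
C(\alpha,\beta)=\int_0^\infty\!ds\,s^3\!\int_0^{2\pi}\!\frac{d\phi}{2\pi}\,e^{\kappa s\cos\phi}\big[K_0(\alpha s)+\cos\phi\,K_1(\alpha s)\big]\big[K_0(\beta s)-\cos\phi\,K_1(\beta s)\big], \tag{31}
$$

with $\alpha,\beta\in\{1-Vz,\,1+Vz\}$ and $\kappa=\beta-\alpha$.

We now show that $C=0$ for all $\alpha,\beta>0$. Abbreviate $[ijk]=I_i(\kappa s)K_j(\alpha s)K_k(\beta s)$, and define

$$
U=[000]+[110]-[101]-[011]\,,\qquad W=[100]+[010]-[001]-[111]\,.
$$

The azimuthal averages of $e^{\kappa s\cos\phi}$ times $1$, $\cos\phi$ and $\cos^2\phi$ are $I_0$, $I_1$ and $I_0-I_1/(\kappa s)$. The $s$ integrand in (31) is then $s^3U+s^2[111]/\kappa$.

The relations $I_0'=I_1$, $(xI_1)'=xI_0$, $K_0'=-K_1$ and $(xK_1)'=-xK_0$, together with $\kappa=\beta-\alpha$, give

$$
\frac{d}{ds}\big(s^3W\big)=2\kappa s^3U+2s^2\big(W+[111]\big)\,,\qquad\frac{d}{ds}\Big\{s^2\big([110]-[101]\big)\Big\}=\kappa s^2W\,.
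$$

Consequently

$$
s^3U+\frac{s^2}{\kappa}[111]=\frac{d}{ds}\left\{\frac{s^3W}{2\kappa}-\frac{s^2}{\kappa^2}\big([110]-[101]\big)\right\}. \tag{32}
$$

The primitive is ${\cal O}(s^2\log s)$ at the origin. It decays exponentially at infinity, because $|\kappa|<\alpha+\beta$. Hence $C=0$ for $\kappa\ne0$, and also for $\kappa=0$ by continuity.

Expanding in $Vz$, the coefficient of $z^{k+4}$ in $a^{(k)}$ vanishes for every $k$. Parity excludes $z^{k+3}$, which completes the proof of (21).

**Leading-order density.** The terms of (29) quadratic in $\boldsymbol q$ give $S_{ij}=(2Gm_1m_2/v)\,e^{\pi\eta/2}\,\hat S_{ij}$, up to a trace, with

$$
\hat S_{xx}=-sK_1\,,\qquad\hat S_{zz}=K_0+sK_1\,,\qquad\hat S_{xz}=-i(K_1+sK_0)\,.
$$

The Bessel functions have argument $s$. The azimuthal average of $|\hat S^{\rm TT}|^2$ is

$$
\tfrac12(1-z^2)^2\big(K_0+\tfrac32sK_1\big)^2+(1-z^4)(K_1+sK_0)^2+\tfrac1{16}(1+6z^2+z^4)(sK_1)^2\,.
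$$

We need the standard integrals

$$
\int_0^\infty ds\,\big\{s^3K_0^2,\;s^3K_1^2,\;s^4K_0K_1,\;s^5K_0^2,\;s^5K_1^2\big\}=\left\{\tfrac13,\;\tfrac23,\;\tfrac23,\;\tfrac{16}{15},\;\tfrac85\right\}.
$$

With weight $s^3$, the three squares integrate to $89/15$, $46/15$ and $8/5$. The full expression then integrates to $\frac4{15}(23-20z^2)$. The $z^4$ term cancels, as required by (21).

Only Newtonian moments contribute at relative order $V$, so (30) still applies there. The ${\cal O}(G^3)$ spectrum is even in $z$ by (i), and therefore has no term of this order. The only correction comes from $\omega=\bar\omega(1+yz)$ in (30):

$$
v^2a(z)=\frac{64}{15}\,(23-20z^2)(1+yz)+{\cal O}(V^2)\,. \tag{33}
$$

In units of $64/(15v^2)$, this gives $e_0=98/3$, $e_1=22/3$ and

$$
F_+=\tfrac{13}{2}+\tfrac{23}{2}u^2-\tfrac53u^4\,,\qquad F_-/V=-\tfrac{13}{2}u+\tfrac{23}{6}u^3-u^5\,.
$$

Thus $\sigma=\frac{64}{45v^2}(39+23w^2-2w^4)+{\cal O}(v^0)$. This yields (25) and the leading terms in (24).

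**Comparison with the 10SF calculation.** Equation (9) of [10] gives the coefficient of $j^{-5}$ in $\chi_{\rm (nloc)}/2$, where $j=J/(GM^2\nu)$. It has the form $\frac12\nu v^3\{R+\Lambda\log(2v/\sqrt j)\}$, with $R$ and $\Lambda$ polynomials in $\nu$ and $v^2$ through 10PN order. Substituting $\hat b=j\Gamma/v$ in (2), we find

$$
L=-\frac{\Gamma^4\Lambda}{4v^2}\,,\qquad Y=\frac{\Gamma^4R}{2v^2}-L\log(4v\Gamma)\,. \tag{34}
$$

We eliminate $\nu$ through $\nu v^2=\lambda(\gamma+1)/2$. This gives $L_0$ and $L_1$ as in (24), and the following coefficients of $(-1)^{n-1}v^2Y_n$. Empty entries lie beyond 10PN order.

| $n$ | $v^0$ | $v^2$ | $v^4$ |
|---|---|---|---|
| 2 | $\dfrac{25856}{525}$ ✓ | $\dfrac{129536}{4725}$ | $\dfrac{59456816}{4002075}$ |
| 3 | $\dfrac{438016}{14175}$ ✓ | $\dfrac{6777856}{363825}$ | $\dfrac{249092368}{25050025}$ |
| 4 | $\dfrac{704768}{31185}$ ✓ | $\dfrac{2479616}{175175}$ ✓ | $\dfrac{1832501680}{243486243}$ |
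| 5 | $\dfrac{68864}{3861}$ ✓ | $\dfrac{2968576}{259875}$ ✓ | |
| 6 | $\dfrac{1422592}{96525}$ ✓ | | |

The five unmarked entries determine the five subleading coefficients of $\tau$ in (24). The seven marked entries are not used as input, and each agrees exactly with (23).
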